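\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\A{\mathcal{A}}
\def\Osc{\operatorname{Osc}}\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Perpetual homogenization without separation of scales:\\ sharp sub-diffusive estimates in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $dy_t=d\omega_t-\nabla V(y_t)dt$ in $\R^d$, where $V=\sum_kU_k(x/R_k)$, the $U_k$ are periodic, and the ratios $R_{k+1}/R_k\geq2$ are arbitrary bounded integers. If $d=1$, or if the $U_k$ have the symmetries of the cube, we obtain matching upper and lower heat kernel bounds. They determine exit times, mean squared displacement and the logarithm of the tails up to constants. Without symmetry we prove sub-diffusivity from every starting point, under a condition which is also necessary for self-similar media. We give an example in which exit times have no common exponent, and we disprove in all dimensions $d\geq2$ a conjecture of Owhadi on which the earlier pointwise estimates were conditional.
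\end{abstract}

\section{Introduction}

A periodic potential slows a Brownian particle down by a constant factor. When infinitely many periods are present these factors accumulate, and the particle may become sub-diffusive. Owhadi \cite{O} proved this in dimension one when the ratios between periods are large. His estimates place the exponents of the exit times and of the mean squared displacement in two intervals, and bound the tail from above.

One would like all these quantities to be given up to constants by a single clock, namely $r^2$ divided by the effective diffusivity of the scales below $r$. This should hold in every dimension, for all ratios and from every starting point. We prove it for the whole one-dimensional model and, in any dimension, for potentials with cubic symmetry (subsection \ref{s:main}). For general potentials we show that it is false, and that pointwise sub-diffusivity nevertheless survives without symmetry or separation of scales (subsection \ref{s:gen}).

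\subsection{History}

The model was extended to $d\geq2$ by Ben Arous and Owhadi \cite{BO}. For large ratios they proved exponential decay of the effective diffusivities, and anomalous exit times averaged over the starting point. Their pointwise estimates \cite[Theorems 3.5 and 3.6]{BO} assume a stability condition, which they proposed to derive from \cite[Conjecture 2.12]{O}. Recently Armstrong, Bou-Rabee and Kuusi \cite{ABK} constructed the scaling limit for a random log-correlated potential with cubic symmetry in law. That work is restricted to weak disorder. Our potentials are deterministic and of any amplitude.

Two-sided sub-Gaussian bounds are known on Sierpi\'nski carpets \cite{BB}, and on the planar carpet with certain weights \cite{CQW}. They are characterized by a Poincar\'e inequality and a cutoff Sobolev inequality \cite{AB,GHL}, and Eriksson-Bique \cite{EB} showed that a capacity bound can replace the latter. Poincar\'e inequalities on all generalized carpets, for every exponent $p>1$, appear in the recent preprint \cite{P}. In dimension one, resistance methods \cite{Ki} offer another route to Theorem \ref{t:hk}; the main difficulty here is $d\geq2$.

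\subsection{The model}

Let $d\geq1$ and
\[
dy_t=d\omega_t-\nabla V(y_t)\,dt,\qquad V=V_0^\infty,\qquad V_m^n(x)=\sum_{k=m}^nU_k(x/R_k).
\]
\begin{enumerate}
\item \underline{The potentials.} We assume $U_k\in C^\infty(\T^d)$, $U_k(0)=0$ and $K_1:=\sup_k\|\nabla U_k\|_\infty<\infty$. We write $K_0:=\sup_k\Osc(U_k)$ and suppose $K_0>0$.
\item \underline{The scales.} We assume that $R_0=1$ and that the ratios $R_{k+1}/R_k$ are integers in $[\rho_{\min},\rho_{\max}]$, with $2\leq\rho_{\min}\leq\rho_{\max}<\infty$.
\end{enumerate}
The medium is \emph{self-similar} if $U_k=U$ and $R_k=\rho^k$ for all $k$. The process is reversible for $\mu=e^{-2V}dx$, with Dirichlet form $\frac12\int|\nabla f|^2d\mu$. We write $p_t(x,y)$ for its density with respect to $\mu$, and $\tau(x,r)$ for the exit time from $B(x,r)$.

The effective diffusivity of a periodic potential $W$ is the matrix defined by
\begin{equation}\label{var}
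{}^t\xi D(W)\xi=\inf_\chi\int|\xi+\nabla\chi|^2e^{-2W}dx\Big/\int e^{-2W}dx,
\end{equation}
where $\chi$ is periodic and the integrals are over a period. By convexity, any multiple of the period gives the same value. Let $\Lambda_n$ be the largest eigenvalue of $D(V_0^n)$. For $n<0$ we set $R_n=2^n$, $V_0^n=0$ and $\Lambda_n=1$. With $n(r)=\max\{n:R_n\leq r\}$, define
\[
\Psi(r)=\int_0^r\frac{2s\,ds}{\Lambda_{n(s)}},\qquad
\Phi(h,t)=\sup_{s>0}\Big(\frac hs-\frac t{\Psi(s)}\Big).
\]
We will see that $\Psi(r)\asymp r^2/\Lambda_{n(r)}$. Here $a\asymp b$ means $cb\leq a\leq Cb$. Unless otherwise stated, $c$ and $C$ depend only on $d,K_1,\rho_{\max}$.

\section{Main results}

\subsection{Sharp sub-diffusive behavior}\label{s:main}

In this subsection we assume:
\begin{itemize}
\item[(S)] either $d=1$, or each $U_k$ is invariant under permutations and sign changes of the coordinates.
\end{itemize}
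Then $D(V_0^n)=\Lambda_nI_d$. Nothing is required of the $D(U_k)$, and all ratios are allowed.

\begin{Theorem}\label{t:hk}
Under (S), for all $t>0$ and $x,y\in\R^d$,
\[
\frac{c\,e^{-C\Phi(|x-y|,t)}}{\mu(B(x,\Psi^{-1}(t)))}\leq p_t(x,y)\leq\frac{C\,e^{-c\Phi(|x-y|,t)}}{\mu(B(x,\Psi^{-1}(t)))}.
\]
\end{Theorem}

\begin{Corollary}\label{c:hk}
Under (S), for all $x\in\R^d$ and $r,t,h>0$,
\begin{gather*}
\E_x[\tau(x,r)]\asymp\Psi(r),\qquad \E_x[|y_t-x|^2]\asymp\Psi^{-1}(t)^2,\\
c\,e^{-C\Phi(h,t)}\leq\P_x[|y_t-x|\geq h]\leq C\,e^{-c\Phi(h,t)}.
\end{gather*}
\end{Corollary}

For $d=1$ and $x=0$ this is the sharp form of Theorems 2.1--2.3 of \cite{O}. The clock itself obeys a product rule, as it would if the scales were separated.

\begin{Theorem}\label{t:ss}
Under (S), $D(V_0^n)\asymp D(V_0^m)D(V_{m+1}^n)$ for $0\leq m<n$. If the medium is also self-similar, there is $d_w\geq2$ such that $\Psi(r)\asymp r^{d_w}$ for $r\geq1$. In that case, for $r,t\geq1$ and $0<h\leq t$,
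\[
\E_x[\tau(x,r)]\asymp r^{d_w},\quad \E_x[|y_t-x|^2]\asymp t^{2/d_w},\quad \Phi(h,t)\asymp(h^{d_w}/t)^{\frac1{d_w-1}},
\]
and $d_w>2$ if and only if $V$ is unbounded.
\end{Theorem}

Thus the three walk dimensions, which differ at second order in the approximate computation of \cite[Section 2.1.1]{O}, are in fact equal.

\subsubsection{Description of the proofs}

The main step is a Poincar\'e inequality with constant $\Psi(r)$. Given $f$, we average $|\nabla f|^2$ over the reflection group of each scale. The variational formula \eqref{var} then supplies one curve along which all these averages are small at once. Reflected pieces of this curve connect neighboring cells at every scale, and this controls the oscillation of $f$. The use of reflected paths goes back to Barlow and Bass \cite{BB} and, for moduli of curves, to Bourdon and Kleiner \cite{BK}. The closest result we know is the inequality of \cite{P} for carpets, and we claim no priority for reflection arguments as such. In our setting the weight is unbounded and its symmetries hold only approximately.

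Cutoff functions are built from harmonic coordinates. We prove the cutoff Sobolev inequality by the Whitney blending method of \cite{EB}, and conclude with \cite{GHL}.

\subsection{Media without symmetry}\label{s:gen}

Consider the following condition, which says that the rescaled potentials are unbounded in every direction.
\begin{itemize}
\item[(N)] For every $A$ there is $L$ with the following property. For all $m\geq0$ and $|\xi|=1$ there are $x\in\R^d$ and $0<t\leq LR_m$ with $|V_m^\infty(x+t\xi)-V_m^\infty(x)|\geq A$.
\end{itemize}
It holds for all ratios if, for instance, $U_k\geq a\dist(\cdot,\Z^d)^2$ for a fixed $a>0$. To see this, average $V_m^\infty(t\xi)$ over $t\in[0,LR_m]$.

\begin{Theorem}\label{t:decay}
Under (N) there are $C_0,\nu>0$, depending on the medium, such that
\begin{equation}\label{decay}
\Lambda_n\leq C_0R_n^{-\nu}\qquad(n\geq0).
\end{equation}
\end{Theorem}

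\begin{Theorem}\label{t:pt}
Let $\kappa=2K_0/\ln\rho_{\min}$.
\begin{enumerate}
\item For every medium, all $x$ and all $r\geq1$, with constants depending also on $\kappa$,
\[
c\,r^{2-\kappa^2}\leq\Lambda_{n(r)}\,\E_x[\tau(x,r)]\leq C\,r^{2+\kappa^2}.
\]
\item Assume \eqref{decay} and let $2<\beta<2+\nu/(1+\kappa)$. For all $x$ and $r,t,h\geq1$, with constants depending also on $\kappa,C_0,\nu,\beta$,
\begin{gather*}
\E_x[\tau(x,r)]\geq c\,r^\beta,\qquad\E_x[|y_t-x|^2]\leq C\,t^{2/\beta},\\
\P_x[|y_t-x|\geq h]\leq C\exp\big(-c\,h\min(1,h/t)^{\frac1{\beta-1}}\big).
\end{gather*}
\end{enumerate}
\end{Theorem}

Under the hypotheses of \cite{BO}, namely $\sup_k\|D(U_k)\|<1$ and $\rho_{\min}$ large, \eqref{decay} follows from \cite[Theorem 3.1]{BO}. Theorem \ref{t:pt} then gives pointwise exit time and tail estimates with no stability condition. For self-similar media we obtain a dichotomy, valid for every $d\geq1$ and $\rho\geq2$.

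\begin{Corollary}\label{c:dich}
Let the medium be self-similar. If $\sup_{x,t}|V(x+t\xi)-V(x)|<\infty$ for some $\xi\neq0$, then $\E_x[\tau(x,r)]\leq Cr^2\ln(2r)$ for all $x$ and $r\geq1$, with $C$ depending on $V$. Otherwise the bounds of Theorem \ref{t:pt}(2) hold with some $\beta>2$.
\end{Corollary}

Hypothesis (S) cannot simply be dropped from Corollary \ref{c:hk}, whatever clock is used.

\begin{Proposition}\label{p:ex}
There are $\epsilon>0$ and a self-similar medium in $\R^2$ satisfying (N) such that, for all large $r$,
\[
\sup_x\E_x[\tau(x,r)]\geq r^\epsilon\inf_x\E_x[\tau(x,r)].
\]
\end{Proposition}

\begin{Remark}
We do not characterize the non-symmetric media for which Theorem \ref{t:hk} holds. We also do not claim that the error $\kappa^2$ is optimal, although Proposition \ref{p:ex} shows that some polynomial error is necessary.
\end{Remark}

\subsection{The conjectured inequality for sub-harmonic functions}

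Conjecture 2.12 of \cite{O}, which is Conjecture 3.1 of \cite{BO}, fails already for the Laplacian.

\begin{Proposition}\label{p:conj}
Let $\Omega$ be the unit ball of $\R^d$, $d\geq2$. There is no constant $C$ such that $\int_\Omega|\nabla\phi\cdot\nabla\psi|\leq C\int_\Omega\nabla\phi\cdot\nabla\psi$ for all $\phi,\psi\in C^2(\overline\Omega)$ which vanish on $\partial\Omega$ and satisfy $\Delta\phi\leq0$, $\Delta\psi\leq0$.
\end{Proposition}

\section{Proofs}

\subsection{Preliminary estimates}

Write $W_n=V_0^n$. Let $\langle g\rangle_n$ be the mean of an $R_n$-periodic function for the weight $e^{-2W_n}$. Since $R_{k+1}\geq2R_k$,
\begin{equation}\label{lip}
|\nabla V_{k+1}^n|\leq K_1/R_k\qquad(k<n\leq\infty),
\end{equation}
where $U_j=0$ for $j<0$. So on a set of diameter at most $CR_k$, the measure $\mu$ is comparable to a constant multiple of the periodic measure $e^{-2W_k}dx$. In particular $\mu$ is doubling. If $g\geq0$ is $R_k$-periodic, $Q$ is a cube of side $R_k$ and $n\geq k$, then
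\begin{equation}\label{avg}
\frac1{\mu(Q)}\int_Qg\,d\mu\asymp\langle g\rangle_k\asymp\langle g\rangle_n.
\end{equation}
For $m\leq n$ we have $e^{2\Osc(W_n-W_m)}\leq C(R_n/R_m)^\kappa$. Together with \eqref{var} and \eqref{avg}, this gives
\begin{equation}\label{mono}
c\Lambda_n\leq\Lambda_m\leq C(R_n/R_m)^\kappa\Lambda_n.
\end{equation}
Hence $\Psi(r)\asymp r^2/\Lambda_{n(r)}$, and
\begin{equation}\label{psi}
c(R/r)^2\leq\Psi(R)/\Psi(r)\leq C(R/r)^{2+\kappa}\qquad(0<r\leq R).
\end{equation}
We will also use the following consequence of the strong Markov property:
\begin{equation}\label{exit}
\P_x[\tau(x,2h)\leq t]\leq2\sup_{z\in\R^d,\,u\leq t}\P_z[|y_u-z|\geq h].
\end{equation}

\paragraph{Harmonic coordinates.}
Let $F^n:\R^d\to\R^d$ solve $\nabla\cdot(e^{-2W_n}\nabla F_i^n)=0$, with $F^n-\mathrm{id}$ being $R_n$-periodic and $F^n(0)=0$. For $n<0$ it is the identity. We have $\langle|\nabla F^n|^2\rangle_n=\operatorname{tr}D(W_n)\asymp\Lambda_n$. Let $v$ be Lipschitz with compact support. Testing the equation with $v^2(F_i^n-\mathrm{const})$ gives
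\begin{equation}\label{cac}
\int v^2|\nabla F^n|^2e^{-2W_n}dx\leq C\big(\operatorname{diam}F^n(\supp v)\big)^2\int|\nabla v|^2e^{-2W_n}dx.
\end{equation}
Under (S),
\begin{equation}\label{corr}
|F_i^n(x)-x_i|\leq R_n.
\end{equation}
Indeed $F_i^n=x_i$ on the hyperplanes $x_i\in R_n\Z$. This is clear for $d=1$, and for $d\geq2$ it holds because $F_i^n$ is odd in $x_i$, by uniqueness. The maximum principle between consecutive hyperplanes gives \eqref{corr}.

\paragraph{Simplices.}
Let $G_k$ be the group generated by the signed permutations and the translations in $R_k\Z^d$. A fundamental domain is
\[
\Delta_k=\{R_k/2\geq z_1\geq\dots\geq z_d\geq0\}.
\]
Its images under $G_k$ will be called \emph{$k$-cells}. They are the simplices cut out by the hyperplanes $x_i\in\frac12R_k\Z$ and $x_i\pm x_j\in R_k\Z$, and they triangulate $\R^d$. We have $G_{k+1}\subset G_k$, and each $(k+1)$-cell is a union of at most $\rho_{\max}^d$ $k$-cells.

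Each $G_k$-orbit meets a $k$-cell $\alpha$ in exactly one point. This defines a $1$-Lipschitz, $G_k$-invariant folding map $\pi_\alpha:\R^d\to\alpha$. For $\alpha=\Delta_k$, the point $\pi_\alpha x$ is the decreasing rearrangement of the numbers $\dist(x_i,R_k\Z)$.

\subsection{The Poincar\'e inequality}

\begin{Lemma}\label{l:fold}
If the first coordinate of a curve $\gamma$ covers an interval of length $R_k$, then $\pi_\alpha\gamma$ meets every facet of every $k$-cell $\alpha$.
\end{Lemma}
\begin{proof}
We may take $\alpha=\Delta_k$. Along $\gamma$, the number $\dist(x_1,R_k\Z)$ takes both values $0$ and $R_k/2$. So the facets $z_d=0$ and $z_1=R_k/2$ are met. Suppose that $z_i>z_{i+1}$ all along the curve. Then the set of indices of the $i$ largest distances is constant. If it contains $1$, then $\dist(x_1,R_k\Z)$ never equals $0$. If it does not, then this distance never equals $R_k/2$. Both cases are impossible.
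\end{proof}

\begin{Lemma}\label{l:curve}
Assume (S). Let $g\geq0$ be continuous, $R_n$-periodic and not identically zero. There is a rectifiable curve $\gamma$ from $\{x_1=0\}$ to $\{x_1=2R_n\}$ with
\[
\int_\gamma g\leq4R_n\big(\langle g^2\rangle_n/\Lambda_n\big)^{1/2}.
\]
\end{Lemma}
\begin{proof}
Let $u(x)$ be the infimum of $\int_\gamma g$ over the curves from $\{x_1=0\}$ to $x$. Let $\ell$ be the infimum of $u$ on $\{x_1=2R_n\}$; we may assume $\ell>0$. The function $u$ is Lipschitz, periodic in $x_2,\dots,x_d$, and $|\nabla u|\leq g$. The function $2R_n\min(u/\ell,1)-x_1$ vanishes on both hyperplanes, so it extends from the slab between them to a $2R_n$-periodic function. By \eqref{var}, $\Lambda_n\leq(2R_n/\ell)^2\langle g^2\rangle_n$. Take a curve with $\int_\gamma g\leq2\ell$.
\end{proof}

\begin{Proposition}\label{p:pi}
Assume (S). Let $n\in\Z$ and let $Q$ be a cube of side $3R_n$ with vertices in $R_n\Z^d$. For $f\in C^1(\R^d)$,
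\[
\inf_{a\in\R}\int_Q(f-a)^2d\mu\leq C\frac{R_n^2}{\Lambda_n}\,I,\qquad\text{where } I:=\int_Q|\nabla f|^2d\mu.
\]
\end{Proposition}
\begin{proof}
If $d=1$, the left side is at most $\mu(Q)\big(\int_Qe^{2V}dx\big)I$ by Cauchy--Schwarz. We conclude with \eqref{lip} and the formula
\begin{equation}\label{1d}
\frac{R_n^2}{\Lambda_n}=\int_0^{R_n}e^{2W_n}dx\int_0^{R_n}e^{-2W_n}dx.
\end{equation}
From now on let $d\geq2$ and $I>0$.

\emph{Step 1: folding the gradient.} For $k\leq n$ let $\A_k$ be the set of $k$-cells in $Q$, and put
\[
g_k=\Big(\sum_{\alpha\in\A_k}\mu(\alpha)\,|\nabla f|^2\circ\pi_\alpha\Big)^{1/2},\qquad g=\sum_{k\leq n}\frac{R_k}{R_n}g_k.
\]
The $g_k$ are continuous, uniformly bounded and $G_k$-invariant. So $g$ is continuous and $R_n$-periodic. By \eqref{avg}, the $G_k$-invariance of $W_k$, and \eqref{lip},
\[
\langle|\nabla f|^2\circ\pi_\alpha\rangle_n\asymp\langle|\nabla f|^2\circ\pi_\alpha\rangle_k=\frac{\int_\alpha|\nabla f|^2e^{-2W_k}}{\int_\alpha e^{-2W_k}}\asymp\frac1{\mu(\alpha)}\int_\alpha|\nabla f|^2d\mu.
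\]
Hence $\langle g_k^2\rangle_n\leq CI$ for all $k$, and $\langle g^2\rangle_n\leq CI$. Lemma \ref{l:curve} gives a curve $\gamma$, parametrized by arc length, with $\int_\gamma g\leq CR_n(I/\Lambda_n)^{1/2}$.

\emph{Step 2: choosing a base point.} Let $\theta(s)$ be the first time at which the first coordinate of $\gamma$ equals $s$. For $0\leq s\leq R_n$, let $\gamma_k^s$ be the part of $\gamma$ between the times $\theta(s)$ and $\theta(s+R_k)$. A time $u$ lies in $[\theta(s),\theta(s+R_k))$ exactly when the maximum of the first coordinate up to time $u$ lies in $[s,s+R_k)$. For fixed $u$, this holds for a set of $s$ of measure at most $R_k$. Therefore
\[
\frac1{R_n}\int_0^{R_n}\sum_{k\leq n}\Big(\int_{\gamma_k^s}g_k\Big)ds\leq\int_\gamma g.
\]
So we can fix $s$ such that the arcs $\gamma_k:=\gamma_k^s$ satisfy
\begin{equation}\label{sum}
\sum_{k\leq n}\int_{\gamma_k}g_k\leq CR_n(I/\Lambda_n)^{1/2}.
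\end{equation}
All these arcs start at the same point $z=\gamma(\theta(s))$.

\emph{Step 3: chaining.} Define $f_k=f(\pi_\alpha z)$ on each $\alpha\in\A_k$. Then $f_k\to f$ in $L^2(Q,\mu)$ as $k\to-\infty$. Put $\ell_\alpha=\int_{\gamma_k}|\nabla f|\circ\pi_\alpha$. Minkowski's inequality gives
\begin{equation}\label{mink}
\Big(\sum_{\alpha\in\A_k}\mu(\alpha)\ell_\alpha^2\Big)^{1/2}\leq\int_{\gamma_k}g_k.
\end{equation}
Suppose that $\alpha,\alpha'\in\A_k$ share a facet. By Lemma \ref{l:fold} there is a point $w$ of $\gamma_k$ such that $\pi_\alpha w$ lies in this facet. Then $\pi_\alpha w=\pi_{\alpha'}w$, so
\[
|f(\pi_\alpha z)-f(\pi_{\alpha'}z)|\leq\ell_\alpha+\ell_{\alpha'}.
\]
Now let $k<n$ and $\sigma\in\A_{k+1}$. Since $G_{k+1}\subset G_k$, we have $\pi_\sigma z=\pi_{\alpha'}z$ for some $k$-cell $\alpha'\subset\sigma$. The $k$-cells of $\sigma$ are connected through facets, so $|f_k-f_{k+1}|\leq2\sum_{\alpha\subset\sigma}\ell_\alpha$ on $\sigma$. These cells are bounded in number and have comparable masses. Thus \eqref{mink} yields
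\[
\|f_k-f_{k+1}\|_{L^2(Q,\mu)}\leq C\int_{\gamma_k}g_k.
\]
The same argument with $Q$ in place of $\sigma$ gives $\|f_n-a\|_{L^2(Q,\mu)}\leq C\int_{\gamma_n}g_n$, where $a$ is any value of $f_n$. Sum over $k$ and use \eqref{sum}.
\end{proof}

Write $f_B$ for the $\mu$-mean of $f$ on $B$. Covering a ball by a cube as above, we obtain
\begin{equation}\label{PI}
\int_{B(x,r)}(f-f_{B(x,r)})^2d\mu\leq C\Psi(r)\int_{B(x,Cr)}|\nabla f|^2d\mu.
\end{equation}

\subsection{The cutoff Sobolev inequality}

Assume (S). Let $\eta$ be the continuous function equal to $1$ on $(-\infty,0.4]$, equal to $0$ on $[0.6,\infty)$, and affine in between. Given $x$, $R,r>0$ and $n$ with $R_n\leq r/(10\sqrt d)$, put
\begin{equation}\label{cut}
\phi(y)=\eta\big((|F^n(y)-x|-R)/r\big).
\end{equation}
By \eqref{corr}, $\phi=1$ on $B(x,R+r/4)$ and $\phi=0$ outside $B(x,R+3r/4)$. Moreover $|\nabla\phi|\leq5|\nabla F^n|/r$. When $R=r$ and $n$ is as large as allowed, we call $\phi$ the \emph{standard cutoff} of $B(x,r)$. By \eqref{avg} it satisfies
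\begin{equation}\label{cap}
\int|\nabla\phi|^2d\mu\leq C\mu(B(x,r))/\Psi(r).
\end{equation}
If $r<1$, it also satisfies $|\nabla\phi|\leq C/r$.

\begin{Lemma}\label{l:cs}
Let $Q$ be a cube of side $R_n$ and $Q'$ its $CR_n$-neighborhood. For $f\in C^1(\R^d)$,
\[
\int_Qf^2|\nabla F^n|^2d\mu\leq CR_n^2\int_{Q'}|\nabla f|^2d\mu+C\Lambda_n\int_{Q'}f^2d\mu.
\]
\end{Lemma}
\begin{proof}
This is trivial for $n<0$, so let $n\geq0$. Put $\delta=1+\dist(\cdot,Q)$. Let $A$ be a large constant and $\epsilon$ a small one depending on $A$. Choose a maximal family of balls $B_j=B(x_j,r_j)$, with $r_j=\epsilon\delta(x_j)$, such that the balls $\frac15B_j$ are disjoint. The $B_j$ cover $\R^d$. The $AB_j$ have bounded overlap, and those which intersect have comparable radii. Let $\phi_j$ be the standard cutoff of $B_j$ and $\psi_j=\phi_j/\sum_i\phi_i$. By \eqref{cap}, $\int|\nabla\psi_j|^2d\mu\leq C\mu(B_j)/\Psi(r_j)$.

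Define $v=\sum_j\psi_jf_j$, where
\begin{itemize}
\item[(a)] $f_j=f$ if $2B_j$ meets $Q$;
\item[(b)] $f_j=f_{B_j}$ if $2B_j$ does not meet $Q$ and $\delta(x_j)\leq2R_n$;
\item[(c)] $f_j=0$ otherwise.
\end{itemize}
Then $v=f$ on $Q$, and $v$ is supported within distance $CR_n$ of $Q$. On a ball $B_i$ meeting $\supp v$,
\[
\nabla v=\sum_j(f_j-f_{B_i})\nabla\psi_j+\sum_j\psi_j\nabla f_j.
\]
Only boundedly many $j$ contribute, and the last sum is bounded by $|\nabla f|$. Put $J_{ij}=\int_{B_i}(f_j-f_{B_i})^2|\nabla\psi_j|^2d\mu$.

In case (a) we have $\epsilon\leq r_j\leq2\epsilon$ and $|\nabla\psi_j|\leq C$, so \eqref{PI} gives $J_{ij}\leq C\int_{AB_i}|\nabla f|^2d\mu$. In case (b) the same bound holds, since by \eqref{PI} and doubling
\[
(f_{B_j}-f_{B_i})^2\leq C\frac{\Psi(r_i)}{\mu(B_i)}\int_{AB_i}|\nabla f|^2d\mu.
\]
In case (c) we have $r_j\asymp r_i\asymp R_n$, so $J_{ij}\leq C\Psi(R_n)^{-1}\int_{B_i}f^2d\mu$. Summing over $i$,
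\[
\int|\nabla v|^2d\mu\leq C\int_{Q'}|\nabla f|^2d\mu+\frac C{\Psi(R_n)}\int_{Q'}f^2d\mu.
\]
Finally, \eqref{cac}, \eqref{corr} and \eqref{lip} give $\int v^2|\nabla F^n|^2d\mu\leq CR_n^2\int|\nabla v|^2d\mu$.
\end{proof}

Let $\mathcal U=B(x,R+r)\setminus B(x,R)$. In \eqref{cut}, choose $R_n\asymp r$ so small that $Q'\subset\mathcal U$ for each cube $Q$ of side $R_n$ meeting $\supp\nabla\phi$. Summing Lemma \ref{l:cs} over a tiling gives
\begin{equation}\label{CS}
\int_{\mathcal U}f^2|\nabla\phi|^2d\mu\leq C\int_{\mathcal U}|\nabla f|^2d\mu+\frac C{\Psi(r)}\int_{\mathcal U}f^2d\mu.
\end{equation}
By density, \eqref{PI} and \eqref{CS} hold on the whole domain of the Dirichlet form.

\subsection{Heat kernel: Theorem \ref{t:hk} and Corollary \ref{c:hk}}

We use the following known result. Consider a strongly local regular Dirichlet form on a complete unbounded geodesic space with a doubling measure. Let $\Psi$ be a homeomorphism of $[0,\infty)$ satisfying \eqref{psi}. Suppose that \eqref{PI} holds for all balls, and that every pair $B(x,R)\subset B(x,R+r)$ has a cutoff function satisfying \eqref{CS}. Then the bounds of Theorem \ref{t:hk} hold, with $\Phi(C|x-y|,t)$ in the lower bound and $\Phi(c|x-y|,t)$ in the upper bound.

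This is \cite[Theorem 1.2]{GHL}, combined with the self-improvement of \eqref{CS} in \cite[Lemma 5.1]{AB} and the chaining argument of \cite[Theorem 6.5]{GT}. See \cite[Section 2.2]{KM} for a summary. All the hypotheses have been checked above.

By \eqref{psi} there is $A$ with $\Psi(As)\geq2A\Psi(s)$ for all $s$. Replacing $s$ by $As$ in the definition of $\Phi$ gives $\Phi(2h,t)\leq2A\Phi(h,t)$. So the constants can be moved outside $\Phi$, and Theorem \ref{t:hk} follows.

Put $\ell=\Psi^{-1}(t)$. Then $\Phi(h,t)\geq h/\ell-1$, and $\Phi(\ell,t)\leq C$ by \eqref{psi}. For $|x-y|\geq h$ we thus have $2\Phi(|x-y|,t)\geq\Phi(h,t)+|x-y|/\ell-1$. Integrating the upper bound on $p_t$ and using doubling gives the upper tail bound. Integrating the lower bound over $\{h\leq|y-x|\leq2\max(h,\ell)\}$ gives the lower tail bound. The two tail bounds imply $\E_x[|y_t-x|^2]\asymp\ell^2$.

By \eqref{exit}, $\P_x[\tau(x,r)\leq c\Psi(r)]\leq1/2$. A doubling measure on $\R^d$ is also reverse doubling. So for $t=C\Psi(r)$ and $z\in B(x,r)$,
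\[
\P_z[y_t\in B(x,r)]\leq C\mu(B(z,2r))/\mu(B(z,\ell))\leq1/2.
\]
The Markov property now gives $\E_x[\tau(x,r)]\asymp\Psi(r)$. \qed

\subsection{Decay of the diffusivities: Theorem \ref{t:decay}}

We gain a fixed fraction of the energy on each block of scales. The same principle is used in \cite{Ka} for carpets and in \cite{ABK} for random potentials.

\begin{Lemma}\label{l:gain}
Under (N) there are $M\geq1$ and $c_0>0$ with the following property. For every $k\geq M$, every $k$-cell $\alpha$ and every $\xi\in\R^d$, there is a continuous function $\varphi$, affine on the $(k-M)$-cells and zero outside $\alpha$, such that
\[
\int_\alpha|\xi+\nabla\varphi|^2d\mu\leq(1-c_0)|\xi|^2\mu(\alpha).
\]
\end{Lemma}
\begin{proof}
Let $|\xi|=1$. Fix a smooth compactly supported function $\zeta\geq1_{[0,1]^d}$, and put $\zeta_x(y)=\zeta((y-x)/R_m)$. By \eqref{lip} and the periodicity of $W_{m-1}$,
\[
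\int\zeta_x\,d\mu\asymp e^{-2V_m^\infty(x)}\int_{[0,R_m]^d}e^{-2W_{m-1}}dy.
\]
So there is $A$, independent of $m$, such that $\int\zeta_x\,d\mu$ and $\int\zeta_{x'}\,d\mu$ differ by a factor at least $2$ whenever $|V_m^\infty(x)-V_m^\infty(x')|\geq A-1$. Let $L$ be given by (N) for this $A$. The constants below may depend on $L$.

Choose $M_1$ with $2^{M_1}\geq2K_1L$. Take $x,t$ as in (N) and translate $x$ by any vector of $R_{m+M_1}\Z^d$. By \eqref{lip}, the increment $V_m^\infty(x+t\xi)-V_m^\infty(x)$ changes by at most $1$. Now set $m=k-M_1-M_2$, with $M_2$ large and independent of $k,\alpha,\xi$. We can then translate $x$ so that
\[
\varphi_0=\int_0^t\zeta_{x+s\xi}\,ds
\]
is supported in the interior of $\alpha$. Since $\xi\cdot\nabla\varphi_0=\zeta_x-\zeta_{x+t\xi}$ and $k-m$ is bounded, doubling gives
\[
\Big|\int\xi\cdot\nabla\varphi_0\,d\mu\Big|\geq c_1\mu(\alpha).
\]
We also have $|\nabla\varphi_0|\leq C$ and $|\nabla^2\varphi_0|\leq C/R_m$. Let $\varphi_1$ interpolate $\varphi_0$ affinely on the $(m-M_3)$-cells. All cells have the same shape, so $|\nabla\varphi_1-\nabla\varphi_0|\leq C2^{-M_3}\leq c_1/2$ for $M_3$ large. Take $M=M_1+M_2+M_3$ and $\varphi=\pm\epsilon\varphi_1$, with $\epsilon$ small and fixed.
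\end{proof}

Let $|\xi|=1$ and start with the function $\xi\cdot x$ on $Q=[0,R_n]^d$. Apply the lemma in each $n$-cell. Then apply it in each $(n-M)$-cell, to the slope of the new function there, and so on. We obtain a function $u$, equal to $\xi\cdot x$ on $\partial Q$, with
\[
\int_Q|\nabla u|^2d\mu\leq(1-c_0)^{\lfloor n/M\rfloor}\mu(Q).
\]
Extend $u-\xi\cdot x$ periodically. Then \eqref{var} and \eqref{avg} give $\Lambda_n\leq C(1-c_0)^{\lfloor n/M\rfloor}$. Since $R_n\leq\rho_{\max}^n$, this proves \eqref{decay}. \qed

\subsection{Pointwise estimates: Theorem \ref{t:pt}}

\begin{Lemma}\label{l:form}
There is $C_1\geq1$ such that, with $H_m=C_1R_m^{1+\kappa}$, we have $|F^m-\mathrm{id}|\leq H_m$ and, for $f\in H^1(\mu)$,
\begin{align}
\int f^2|\nabla F^m|^2d\mu&\leq C\Lambda_m\int f^2d\mu+H_m^2\int|\nabla f|^2d\mu,\label{f1}\\
c\Lambda_m\int f^2d\mu&\leq\int f^2|\nabla F^m|^2d\mu+H_m^2\int|\nabla f|^2d\mu.\label{f2}
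\end{align}
\end{Lemma}
\begin{proof}
This is trivial for $m<0$. For $m\geq0$ we have $e^{2\Osc W_m}\leq CR_m^\kappa$. We bound $\chi=F_i^m-x_i$ on the period torus by Stampacchia's truncation argument. Testing the equation with $(\chi-s)_+$ gives
\[
\int_{\chi>s}|\nabla\chi|\,dx\leq e^{\Osc W_m}|\{\chi>s\}|.
\]
For $s$ above a median of $\chi$, the $L^1$ Sobolev inequality then shows that $J(s)=\int(\chi-s)_+dx$ satisfies $J\leq Ce^{\Osc W_m}(-J')^{1+1/d}$. So $J$ vanishes within distance $CR_me^{\Osc W_m}$ of the median. The same holds for $-\chi$, and $\chi(0)=0$. Hence $|\chi|\leq CR_m^{1+\kappa/2}$.

Let $Q$ be a cube of side $R_m$, let $Q^*$ be the concentric cube of side $3R_m$, and put $\bar f=f_{Q^*}$. The Euclidean Poincar\'e inequality gives
\[
\int_{Q^*}(f-\bar f)^2d\mu\leq CR_m^{2+\kappa}\int_{Q^*}|\nabla f|^2d\mu.
\]
Apply \eqref{cac} to $f-\bar f$ multiplied by a $C/R_m$-Lipschitz cutoff for $Q\subset Q^*$. This gives
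\[
\int_Q(f-\bar f)^2\big(|\nabla F^m|^2+\Lambda_m\big)d\mu\leq CR_m^{2+2\kappa}\int_{Q^*}|\nabla f|^2d\mu.
\]
Moreover $\int_Q\bar f^2|\nabla F^m|^2d\mu\asymp\Lambda_m\bar f^2\mu(Q)$ by \eqref{avg}. Summing over a tiling proves both inequalities.
\end{proof}

For $u\geq1$ let $m(u)$ be the largest $m$ with $H_m\leq u$, so that $R_{m(u)}\asymp u^{1/(1+\kappa)}$.

\begin{Lemma}\label{l:tail}
For $t>0$, $h\geq1$ and $0<s\leq1$,
\[
\P_x[|y_t-x|\geq h]\leq Ch^C\exp\big(-sh+C\Lambda_{m(1/s)}s^2t\big).
\]
\end{Lemma}
\begin{proof}
The bound is trivial if $sh\leq1$. For $t\leq1$ it holds because the drift is bounded. In the remaining case we use Davies's method \cite{Da}. Let $m=m(1/s)$ and $\psi=s|F^m(\cdot)-F^m(x)|$. Then $|\nabla\psi|\leq s|\nabla F^m|$ and $|\psi(y)-s|y-x||\leq2$. By \eqref{f1}, the function $v_t=e^\psi p_t(x,\cdot)$ satisfies
\[
\frac d{dt}\int v_t^2d\mu=\int\big(v_t^2|\nabla\psi|^2-|\nabla v_t|^2\big)d\mu\leq C\Lambda_ms^2\int v_t^2d\mu.
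\]
To justify this computation, first replace $\psi$ by $\min(\psi,N)$ and then let $N\to\infty$.

Since the drift is bounded, $p_1(x,y)e^{-2V(y)}\leq Ce^{-c|x-y|^2}$. Hence $\int v_1^2d\mu\leq Ce^{2V(x)}$. Doubling gives $\mu(B(x,r))\leq Cr^Ce^{-2V(x)}$ for $r\geq1$. As $sh\geq1$, it follows that
\[
\int_{|y-x|\geq h}e^{-2\psi}d\mu\leq Ch^Ce^{-2sh}e^{-2V(x)}.
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

Let $\lambda(B)$ be the lowest Dirichlet eigenvalue of $B=B(x,r)$, where $r\geq1$. The same bounds on $p_1$ and $\mu(B)$ give $\P_x[\tau(x,r)>t+1]\leq Cr^Ce^{-\lambda(B)t}$. Therefore
\begin{equation}\label{eig}
\E_x[\tau(x,r)]\leq1+C\ln(2r)/\lambda(B).
\end{equation}

\paragraph{Part (1).}
For bounded $r$ the claim follows from the boundedness of the drift. So let $r$ be large and $n=n(r)$. Take
\[
h=r/2,\qquad s=C_2r^{-1}\ln r,\qquad m=m(1/s),\qquad t=1/(\Lambda_ms^2).
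\]
For $C_2$ large, Lemma \ref{l:tail} and \eqref{exit} give $\P_x[\tau(x,r)\leq t]\leq1/2$. By \eqref{mono},
\[
\Lambda_n\E_x[\tau(x,r)]\geq c\,s^{-2}(R_m/R_n)^\kappa\geq c\,r^{2-\kappa^2/(1+\kappa)}(\ln r)^{-3}.
\]

For the upper bound take $m=m(r)$, and let $f$ be supported in $B=B(x,r)$. We have $\operatorname{diam}F^m(B)\leq4r$, and $e^{2\Osc_B(V-W_m)}\leq C(R_n/R_m)^\kappa$. So \eqref{cac} gives
\[
\int f^2|\nabla F^m|^2d\mu\leq Cr^{2+\kappa^2/(1+\kappa)}\int|\nabla f|^2d\mu.
\]
By \eqref{f2} and \eqref{mono}, $\lambda(B)\geq c\Lambda_nr^{-2-\kappa^2/(1+\kappa)}$. Now apply \eqref{eig}. In both bounds the logarithms are absorbed, because $\kappa^2/(1+\kappa)<\kappa^2$.

\paragraph{Part (2).}
Put $\beta_0=2+\nu/(1+\kappa)$. By \eqref{decay}, $\Lambda_{m(1/s)}s^2\leq Cs^{\beta_0}$. Take $s=\epsilon\min(1,h/t)^{1/(\beta_0-1)}$ in Lemma \ref{l:tail}, with $\epsilon$ small. For all $t>0$ and $h\geq1$ we get
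\[
\P_x[|y_t-x|\geq h]\leq Ch^Ce^{-cX},\qquad X=h\min(1,h/t)^{\frac1{\beta_0-1}}.
\]
If $t\geq h^\beta$, the asserted tail bound is trivial. Otherwise $X\geq h^{(\beta_0-\beta)/(\beta_0-1)}$, so the factor $h^C$ can be absorbed. Also $X\geq h\min(1,h/t)^{1/(\beta-1)}$. This proves the tail bound for all $t>0$. Integration in $h$ gives the bound on the mean squared displacement. Using \eqref{exit} with $t=cr^\beta$ gives the bound on the exit time. \qed

\subsection{Self-similar media: Corollary \ref{c:dich} and Theorem \ref{t:ss}}

\begin{proof}[Proof of Corollary \ref{c:dich}]
In the first case, the one-dimensional Poincar\'e inequality along the lines parallel to $\xi$ gives $\lambda(B(x,r))\geq cr^{-2}$, and \eqref{eig} applies. In the second case, fix $A$ and consider the set of unit vectors $\xi$ such that $|V(x+t\xi)-V(x)|>A$ for some $x$ and some $0<t\leq L$. These sets are open, increase with $L$, and cover the sphere. By compactness one of them is the whole sphere. Since $V_m^\infty(R_m\,\cdot)=V$, this is (N). Theorems \ref{t:decay} and \ref{t:pt} apply.
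\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ss}]
Put $T=V_{m+1}^n$ and identify the scalar matrix $D(T)$ with a number. Tile $\R^d$ by the cubes $Q$ of the lattice $R_m\Z^d$. Let $Q^*$ and $Q^{**}$ be their concentric dilates by $3$ and $5$. Sums below run over one period $R_n$. By \eqref{lip}, the mass $w_Q$ of $Q$ for the normalized weight $e^{-2W_n}$ is comparable to its mass for the normalized weight $e^{-2T}$.

Let $u$ be the first harmonic coordinate of $T$. It solves $\Delta u=2\nabla T\cdot\nabla u$ with $|\nabla T|\leq K_1/R_m$. The interior gradient estimate gives
\[
\sup_{Q^*}|\nabla u|^2\leq CR_m^{-d}\int_{Q^{**}}|\nabla u|^2dx.
\]
The function $u\circ F^m-x_1$ is $R_n$-periodic, and $F^m(Q)\subset Q^*$ by \eqref{corr}. So \eqref{var} and \eqref{avg} give
\[
\Lambda_n\leq C\Lambda_m\sum_Qw_Q\sup_{Q^*}|\nabla u|^2\leq C\Lambda_mD(T).
\]

Conversely, let $a_Q$ be the mean of $F_1^n$ on $Q$ for the weight $e^{-2W_n}$. Let $(\theta_Q)$ be a smooth partition of unity made of translates of one function, with $\theta_Q$ supported inside $Q^*$ and $|\nabla\theta_Q|\leq C/R_m$. Put $v=\sum a_Q\theta_Q$, the sum running over all cubes. Then $v-x_1$ is $R_n$-periodic. Proposition \ref{p:pi}, applied at scale $m$ to the potential $W_n$, gives
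\[
\sup_Q|\nabla v|^2\leq\frac C{R_m^2}\max_{Q_1\subset Q^*}|a_{Q_1}-a_Q|^2\leq\frac C{\Lambda_m}\,\frac{\int_{Q^*}|\nabla F_1^n|^2e^{-2W_n}}{\int_Qe^{-2W_n}}.
\]
Multiplying by $w_Q$ and summing, we get $D(T)\leq C\Lambda_n/\Lambda_m$. This proves the product rule.

In the self-similar case, the numbers $b_j=\ln\Lambda_{j-1}\leq0$ therefore satisfy $|b_{i+j}-b_i-b_j|\leq C$. By Fekete's lemma, $|b_j+j(d_w-2)\ln\rho|\leq C$ for some $d_w\geq2$. Hence $\Psi(r)\asymp\max(r^2,r^{d_w})$, and the stated estimates follow from Corollary \ref{c:hk} and the definition of $\Phi$.

If $V$ is bounded, then $\Osc W_n$ is bounded by \eqref{lip}, so $\Lambda_n$ is bounded below and $d_w=2$. Suppose now that $V$ has uniformly bounded oscillation along the lines parallel to some $\xi\neq0$. By (S) the same is true for $d$ independent directions, so $V$ is bounded. Thus an unbounded $V$ satisfies (N), by the previous proof, and $d_w>2$ by Theorem \ref{t:decay}.
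\end{proof}

\subsection{Counterexamples: Propositions \ref{p:ex} and \ref{p:conj}}

\begin{proof}[Proof of Proposition \ref{p:ex}]
Take $\rho=3$, $b(s)=\cos^2(\pi s)$ and
\[
U(x)=b(x_2)\big(q+b(x_1)\big)-q-1,
\]
where $q$ is large. Constants may depend on $q$. Put $S_n(s)=\sum_{k=0}^nb(s/3^k)$ and $Y(s)=\sum_{k\geq0}(b(s/3^k)-1)$. We have $S_n\geq n-C$ on $[0,1]$, and $S_n\leq C$ within distance $1/2$ of $3^n/2$. In particular $Y$ is unbounded below. By Theorem \ref{t:ss}, the one-dimensional medium $Y$ has an exponent $d_1>2$, which does not depend on $q$. Moreover
\begin{equation}\label{split}
V(x)=Y(x_1)+qY(x_2)+\sum_{k\geq0}\big(b(x_2/3^k)-1\big)b(x_1/3^k).
\end{equation}
The last sum and $Y$ are nonpositive, so $V$ is unbounded on every line through $0$. Hence (N) holds. By monotonicity in $r$, it suffices to estimate exit times for $r=3^n$.

\emph{Fast points.} Let $T_*=\inf_x\E_x[\tau(x,r)]$. Let $u$ be the mean exit time from $\Omega=B(0,3r)$, and put $v=\min(u,T_*)$. Then $v=T_*$ on $[0,r]^2$. Testing the equation of $u$ with $v$ gives $\int|\nabla v|^2d\mu\leq2T_*\mu(\Omega)$.

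On $\Omega$, up to an additive constant and a bounded error, $V$ lies between $qS_n(x_2)$ and $(q+1)S_n(x_2)$. Put $Z(q)=r^{-1}\int_0^re^{-2qS_n}$. For each $x_2\in[0,r]$ we have $\int|\partial_1v|^2dx_1\geq T_*^2/(3r)$. It follows that
\[
T_*^2Z(q+1)\leq CT_*r^2Z(q).
\]
The function $\ln Z$ is convex and vanishes at $0$, so $Z(q)/Z(q+1)\leq Z(q)^{-1/q}$. Since $Z(q)\geq c/r$, we obtain $T_*\leq Cr^{2+1/q}$.

\emph{Slow points.} Let $m=\lceil d_1\ln r/(2q)\rceil$. For $q$ and $r$ large, $3^m\leq r/4$. Let $\phi_1$ be the standard cutoff of $(-r/4,r/4)$ for the medium $Y$. Let $\phi_2$ be that of $(-3^m,3^m)$ for the medium $qY$. By \eqref{1d}, the clock of $qY$ at $3^m$ is at least $ce^{2qm}\geq cr^{d_1}$. So by \eqref{cap}, both functions have Rayleigh quotient at most $Cr^{-d_1}$ in their respective media.

On the support of $\phi_1(x_1)\phi_2(x_2)$, the last sum in \eqref{split} lies in $[-m-C,0]$. Therefore
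\[
\lambda(B(0,r))\leq Ce^{2m}r^{-d_1}\leq Cr^{-d_1(1-1/q)}.
\]
The supremum of the mean exit time from a domain is at least the inverse of its lowest Dirichlet eigenvalue. Thus $\sup_x\E_x[\tau(x,2r)]\geq cr^{d_1(1-1/q)}$. It remains to choose $q$ so large that $d_1(1-1/q)>2+1/q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conj}]
Take $\psi=1-|x|^2$ and $e\in\partial\Omega$. Choose $g_j\in C_c^\infty(\Omega)$, with $g_j\geq0$ and $\int g_j\psi=1$, whose supports shrink to $e$. Let $\phi_j$ solve $-\Delta\phi_j=g_j$ with zero boundary values. Then $\int\nabla\phi_j\cdot\nabla\psi=1$. By the formula for the Green function of the ball, $\phi_j$ converges in $C^1_{\rm loc}(\Omega)$ to a positive multiple of $P=(1-|x|^2)|x-e|^{-d}$. We compute
\[
x\cdot\nabla P=-\frac{2|x|^2}{|x-e|^d}-d\,(1-|x|^2)\frac{x\cdot(x-e)}{|x-e|^{d+2}}.
\]
So near $e$ we have $|x\cdot\nabla P|\geq|x-e|^{-d}$ on the set $\{0<1-|x|^2\leq|x-e|/(2d)\}$. For $d\geq2$ this set has positive density at $e$, so $x\cdot\nabla P$ is not integrable. By Fatou's lemma, $\int|\nabla\phi_j\cdot\nabla\psi|\to\infty$.
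\end{proof}

\end{document}
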